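\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\hat\zeta}
\newcommand{\Tt}{{\bf T}_t^2}
\newcommand{\Ts}{{\bf T}_{s-u}^2}
\newcommand{\cS}{{\cal S}}
\newcommand{\cX}{{\cal X}}

\begin{document}

\begin{center}
{\large\bf Virtual Corrections to the Impact Factors and
High-Energy Factorization at Three Loops}\\[.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the one-loop corrections to the vertices through which quarks and
gluons exchange three reggeized gluons, and from them the Regge cut in the
non-logarithmic term of the three-loop parton-parton amplitudes. The result
holds in massless QCD for all helicities, with full dependence on the numbers
of colors and flavors. It is the subtraction needed to define
process-independent impact factors at three loops. It also relates the $qq$,
$qg$ and $gg$ amplitudes with no free parameter, and determines their non-octet
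parts of odd signature. In ${\cal N}=4$ super Yang-Mills theory we perform the
subtraction and find the non-planar part of the three-loop impact factor.
\end{abstract}

\section{Introduction}

At high energy, $s\gg|t|$, the scattering of two partons $i$ and $j$ is
dominated by the exchange of a reggeized gluon, or Reggeon. The energy
dependence is carried by its trajectory $\alpha(t)$, and the dependence on each
parton by an impact factor $C_i$. The part of the amplitude which is odd under
$s\leftrightarrow u$ may be written as
\begin{equation}
M^{(-)}_{ij}=M_0\,C_i\,C_j\,e^{\alpha(t)L}\,\left[Q+R_{ij}\right],\qquad
L=\ln\frac{s}{-t}-\frac{i\pi}{2}\, ,\label{fact}
\end{equation}
where $M_0=2g^2s/t$ and $Q=T_i^aT_j^a$. The remainder $R_{ij}$ is due to the
exchange of several Reggeons. The $n$-loop impact factors are read from the
$L^0$ term of the $n$-loop amplitude, once $R_{ij}$ is known to that order.

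At one loop there is no remainder. Del Duca and Schmidt \cite{DS} extracted the
quark and gluon impact factors from the one-loop helicity amplitudes, confirming
the calculations of ref.~\cite{FL}. At two loops the remainder cannot be
avoided \cite{DG,DFMV}. It comes from three-Reggeon exchange
\cite{Fadin,CGV}, and its calculation at next-to-next-to-leading logarithmic
(NNLL) accuracy led to the two-loop impact factors and to the three-loop
trajectory \cite{CGV,FGMMV,Caola}.

The three-loop QCD amplitudes are known \cite{Caola}, but their $L^0$ term is
of N$^3$LL accuracy. As noted in ref.~\cite{DMV}, the three-loop impact factor
is entangled there with the remainder, which to our knowledge has not been
computed. Three-loop impact factors have therefore been obtained only in the
planar limit \cite{DDG,DMV}, where the remainder can be set to zero.

Here we compute the missing remainder. In section 2 we reduce it to one-loop
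vertices and three universal constants. In section 3 we compute the vertices,
eqs.~(\ref{gvert}) and (\ref{qvert}), and fix the constants. Section 4
contains the main result, eq.~(\ref{main}), and two of its consequences: the
relation (\ref{ratio}) among the three QCD amplitudes, and the non-planar
three-loop impact factor (\ref{neq4}) of ${\cal N}=4$ super Yang-Mills theory
(SYM). To obtain the values of the three-loop impact factors in QCD one must
subtract eq.~(\ref{main}) from the high-energy expansion of the amplitudes of
ref.~\cite{Caola}. We do not carry out that expansion.

Our starting point is the factorization of high-energy amplitudes into Wilson
lines \cite{Bal}, in the form given by Caron-Huot \cite{CH} and used at NNLL
in refs.~\cite{CGV,FGMMV}. The closest earlier results for the vertices are
the one-loop two-Reggeon impact factors of ref.~\cite{FFKP}.

\section{Multi-Reggeon corrections in the high-energy limit}

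We consider unrenormalized amplitudes in the 't Hooft-Veltman scheme, in
$4-2\e$ dimensions, with $N$ colors and $N_f$ flavors. We define
\begin{equation}
a=4g^2c_\Gamma\left(\frac{\mu^2}{-t}\right)^{\e},\quad
c_\Gamma=\frac{\Gamma(1+\e)\Gamma^2(1-\e)}{(4\pi)^{2-\e}\,\Gamma(1-2\e)},\quad
\z=\zeta_3\e^3+\frac32\zeta_4\e^4 .
\end{equation}
All momenta below are transverse, in units where $q^2=-t=1$. The Casimir
operator of the $t$ channel is $\Tt$, and
$\Ts=({\bf T}_s^2-{\bf T}_u^2)/2$.

\subsection{NNLL corrections to ${\cal O}(\alpha_s^3)$}

At lowest order a fast parton is a Wilson line $\exp(igW)$, where $W=W^aT^a$
is the Reggeon field. Its propagator to the Wilson line of the other parton is
proportional to $1/k^2$. With the measure
$g^2\mu^{2\e}d^{2-2\e}k/(2\pi)^{2-2\e}=\pi a\,[dk]$, the basic integral is
\begin{align}
B_{mn}&=\int\frac{[dk]}{[k^2]^{1+(m-1)\e}\,[(q-k)^2]^{1+(n-1)\e}}
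=-\frac{m+n}{mn\,\e}\,
\frac{\gamma_m\gamma_n\gamma_2}{\gamma_{m+n}\gamma_1^2}\nonumber\\
&=-\frac{m+n}{mn\,\e}\Big\{1-2\,[mn(m+n-1)-1]\,\z+O(\e^5)\Big\},\label{bub}
\end{align}
where $\gamma_n=\Gamma(1-n\e)/\Gamma(1+(n-1)\e)$. The integrand, divided by
$B_{mn}$, is the distribution of the momentum $k$ carried by $m$ out of $m+n$
Reggeons. The averages of $(k^2)^{-\e}$ and of $-(k^2)^{-\e}\ln k^2$ over it
are $w_{mn}$ and $w_{mn}\ell_{mn}$, where $w_{mn}=B_{m+1,n}/B_{mn}$ and
$\e\,\ell_{mn}=\partial_m\ln B_{m+1,n}$. We shall need
\begin{align}
w_{11}&=\tfrac34(1-6\z),& w_{12}&=\tfrac23(1-16\z),&
w_{21}&=\tfrac89(1-10\z),\nonumber\\
\e\,\ell_{11}&=-\tfrac16-8\z,& \e\,\ell_{12}&=-\tfrac14-20\z,&
\e\,\ell_{21}&=-\tfrac1{12}-12\z,\label{wl}
\end{align}
together with $w_{20}=1$ and $\ell_{20}=0$.

The exchange of $n$ free Reggeons gives
$M_0(-i\pi a)^{n-1}B_{11}\cdots B_{n-1,1}/n!$ times the contraction of the
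symmetrized products of $n$ generators. Thus \cite{CGV}
\begin{equation}
M_2=M_0\,\frac{i\pi a}{2\e}\,\Ts Q,\qquad
M_3=-M_0\,\frac{\pi^2a^2}{8\e^2}\,(1-6\z)\,\langle W^3\rangle .\label{LO}
\end{equation}
Here $W$ is in the representation of parton $i$, and the brackets denote the
substitution $W^aW^bW^c\to4\,T_j^{(a}T_j^bT_j^{c)}$. One has \cite{CGV}
\begin{equation}
\langle W^3\rangle=\cS+\frac{N^2}{6}Q,\qquad
\cS=\Big[(\Ts)^2-\frac{N^2}{4}\Big]Q .
\end{equation}
The structure $\cS$ is non-planar. Its component along $Q$ is $s_{ij}Q$, with
\begin{equation}
s_{qq}=-1+3/N^2,\qquad s_{qg}=1,\qquad s_{gg}=6 .\label{sij}
\end{equation}

\subsection{N$^3$LL corrections to ${\cal O}(\alpha_s^4)$}

Beyond lowest order, factorization \cite{Bal,CH} states that
$M=\sum_{m,n}V^i_m\,G_{mn}\,V^j_n$, with integration over the Reggeon momenta
understood. The vertex $V_n^i=O(g^n)$ depends only on parton $i$. The
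correlator $G_{mn}$ of $m$ fields on one side with $n$ on the other does not
depend on the partons. It vanishes for odd $m+n$, by signature, and when all
the fields are on one side. A connected correlator of $r$ fields is
$O(g^{r-2})$.

Through three loops, that is through $O(g^8)$, the odd amplitude then involves
only $m,n=1,3$. We set $L=0$ and complete the square,
\begin{equation}
M^{(-)}=\widetilde V^i\,G_{11}\,\widetilde V^j
+V_3^i\left(G_{33}-G_{31}G_{11}^{-1}G_{13}\right)V_3^j,\qquad
\widetilde V=V_1+G_{11}^{-1}G_{13}V_3 .\label{square}
\end{equation}
The first term has the factorized form of eq.~(\ref{fact}). Since
$G_{13}=O(g^2)$, the subtraction in the second term starts at $O(g^{10})$.
Hence the remainder is determined by the one-loop corrections to $V_3$ and
$G_{33}$. A three-loop term $(b_i+b_j)Q$, with $b_i$ depending only on parton
$i$, can be moved into the impact factors. We write $\cong$ for equality up to
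such terms.

We include in the two vertices the gluons whose fractions of the large
light-cone momenta exceed $\delta$ and $\delta'$. At fixed $\e<0$ only
logarithms of the cutoffs survive as $\delta,\delta'\to0$. By boost invariance
the correlators depend on them through $\delta\delta's$. The logarithms cancel
in the amplitude, so we drop $\ln\delta$ and $\ln\delta'$ in every factor.

The properties listed above leave two corrections of $O(g^2)$ to $G_{22}$ and
$G_{33}$. The first multiplies the propagator of one Reggeon by
\begin{equation}
1+a\,(k^2)^{-\e}\Big[\frac{N}{2\e}(L-\ln k^2)+v\Big],\label{onebody}
\end{equation}
where the coefficient of $L$ is the one-loop trajectory.

The second is the connected tree-level correlator of two Reggeons with two
Reggeons. It is needed only between lowest-order vertices, which are symmetric
in color and independent of the momenta. Only one product of two structure
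constants is symmetric in both pairs of indices. It is proportional to
${\bf T}_p^2-2N$, where ${\bf T}_p^2$ is the Casimir of the pair. After the
relative momenta are integrated out, the only transverse scale is the total
momentum $p$ of the pair. The effect on each pair is therefore a factor
\begin{equation}
1+a\,(p^2)^{-\e}\,({\bf T}_p^2-2N)\left[\kappa_1(L-\ln p^2)+\kappa_0\right].
\label{twobody}
\end{equation}
The constants $\kappa_0$ and $\kappa_1$ come from tree diagrams of gluons, so
they depend only on $\e$.

The sum of ${\bf T}_p^2-2N$ over the pairs of $n$ Reggeons is $\Tt-nN$. The
correlators thus multiply $M_n$ in eq.~(\ref{LO}) by $1+a\,{\cal G}_n$, with
\begin{align}
{\cal G}_n={}&n\,w_{1,n-1}\Big[\frac{N}{2\e}(L+\ell_{1,n-1})+v\Big]\nonumber\\
&+(\Tt-nN)\,w_{2,n-2}\left[\kappa_1(L+\ell_{2,n-2})+\kappa_0\right].\label{Gn}
\end{align}

\section{The 1-loop corrections to the Reggeon vertices}

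At one loop the parton splits into two, with momentum fractions $x$ and $1-x$.
The two cross the field of the other parton as Wilson lines, and recombine
\cite{BKS,CH}. Loops which do not cross the field are scaleless. If the first
daughter receives the momentum $k$ and the second $q-k$, their relative momentum
changes from $l$ to $l'=l+\Delta$, with $\Delta=k-xq$. The overlap of the two
light-cone wave functions is
\begin{equation}
\frac a2\,P^{rs}(x)\int[dl]\,\frac{l'^r\,l^s}{l'^2\,l^2}
=\frac{a}{2\e}\,(\Delta^2)^{-\e}\,P^{rs}(x)\,
\frac{\delta^{rs}-2\e\,\Delta^r\Delta^s/\Delta^2}{2(1-2\e)}\, .\label{overlap}
\end{equation}
Only the symmetric part of $P^{rs}$ contributes. It is the usual splitting
kernel without its color factor,
\begin{align}
q\to gq:&\quad \delta^{rs}\left[2/x-2+(1-\e)x\right],\nonumber\\
g\to gg:&\quad \delta^{rs}\left[2/x-2\right]+2(1-\e)\,x(1-x)\,e^re^s,
\label{kernels}\\
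g\to q\bar q:&\quad N_f\left[\delta^{rs}-4x(1-x)\,e^re^s\right],\nonumber
\end{align}
where $e$ is the polarization of the external gluon. In the second line we
have used Bose symmetry to move the soft pole to $x=0$.

The vertex is contracted with the symmetric lowest-order vertex of the other
parton. We may therefore take the fields at the two daughters to be $\xi W$ and
$\eta W$, with a common color direction. For the terms with $\delta^{rs}$ in
eq.~(\ref{kernels}), the transverse integration then amounts to the replacement
\begin{equation}
\xi^m\eta^n\ \to\ I_{mn}(x)=\frac1{B_{mn}}\int
\frac{[dk]\ [(k-xq)^2]^{-\e}}{[k^2]^{1+(m-1)\e}\,[(q-k)^2]^{1+(n-1)\e}}\, ,
\end{equation}
with $I_{0n}=x^{-2\e}$ and $I_{mn}(x)=I_{nm}(1-x)$. We write
\begin{equation}
I_{11}=\frac{x^{-2\e}+(1-x)^{-2\e}}2+F_2(x),\qquad
I_{21}=\frac{x^{-2\e}+2(1-x)^{-2\e}}3+F(x),\label{Fdef}
\end{equation}
and $F_\pm=[F(x)\pm F(1-x)]/2$. In appendix A we find the moments
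\begin{align}
r&=\e\int_0^1\frac{dx}{x}F=\tfrac4{27}+\tfrac8{27}\z-\tfrac{56}3\zeta_4\e^4,
\qquad
\bar r=\e\int_0^1\frac{dx}{1-x}F=\tfrac14-\tfrac{28}3\zeta_4\e^4,\nonumber\\
f_0&=\int_0^1dx\,F=\tfrac83\zeta_2\e^2+\tfrac{16}3(\zeta_2+\zeta_3)\e^3,\qquad
f_1=\int_0^1dx\,(1-2x)F=\tfrac83\zeta_2\e^3,\nonumber\\
f_2&=\int_0^1dx\,x(1-x)F=\tfrac49(\zeta_2-1)\e^2
+\left(\tfrac{20}{27}\zeta_2+\tfrac89\zeta_3-\tfrac{116}{27}\right)\e^3,
\label{mom}
\end{align}
up to $O(\e^5)$ in the first line and $O(\e^4)$ in the others.

The color factor for the emission of a gluon is
\begin{equation}
T^ae^{(\eta-\xi)W}T^ae^{\xi W}
=T_i^2\,e^{\eta W}-\tfrac12\big(\Tt\,e^{(\eta-\xi)W}\big)e^{\xi W}
\equiv\sum_n\frac{E_n}{n!}\, ,
\end{equation}
where $\Tt A=[T^a,[T^a,A]]$. Let $D_A$ and $D_F$ stand for
$-T^b\,{\rm tr}(T^bW^3)$, with the trace taken in the adjoint and in the
fundamental representation. Using eq.~(\ref{colid}) we find
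\begin{align}
E_1&=\left[(T_i^2-\tfrac N2)\,\eta+\tfrac N2\,\xi\right]W,\nonumber\\
E_2&=\left[(T_i^2-\tfrac N2)\,\eta^2+\tfrac N2\,\xi^2\right]W^2
-\tfrac12(\eta-\xi)^2(\Tt-N)W^2,\\
E_3&=T_i^2\eta^3W^3-\tfrac12(\eta-\xi)^2\left[\eta\,\Tt W^3+\xi D_A\right]
-\tfrac32N\xi\eta(\eta-\xi)W^3 .\nonumber
\end{align}
We normalize the $n$-Reggeon vertex to $W^n+a\Phi_n$, and set $\Phi_1=c_iW$.
The explicit powers in eq.~(\ref{Fdef}) reproduce $c_i$ for $n=2$ and $n=3$.
For a kernel $\delta^{rs}P(x)$ we are left with
\begin{align}
\Phi_2&=c_iW^2+\frac1{2\e}\int_0^1dx\,P\,F_2\;(\Tt-N)W^2,\label{phi2}\\
\Phi_3&=c_iW^3+\frac1{4\e}\int_0^1dx\,P\,\Big\{F_+\big[\Tt W^3+D_A\big]
+3F_-\big[(2N-\Tt)W^3+D_A\big]\Big\}.\label{phi3}
\end{align}
The term $2/x$ is common to quarks and gluons. Its contribution to the second
term of eq.~(\ref{phi3}) is
\begin{equation}
\Phi^{\rm soft}=\frac1{2\e^2}\left[(2\bar r-r)\,\Tt W^3+3N(r-\bar r)\,W^3
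+(2r-\bar r)\,D_A\right].\label{soft}
\end{equation}

\subsection{The gluon vertex}

By reflection symmetry the vertex is diagonal in the linear polarizations
parallel ($\lambda=1$) and perpendicular ($\lambda=-1$) to $q$. The terms
independent of $\lambda$ conserve helicity. Those proportional to $\lambda$
give, up to a phase, the helicity-violating vertex.

The color factor of the quark loop is ${\rm tr}(t^{a'}e^{\xi W}t^ae^{-\eta W})$.
For one Reggeon $\Delta$ is parallel to $q$, and eq.~(\ref{overlap}) gives
\begin{align}
c_g={}&\frac N{2\e}\Big[\psi(1)-\psi(1-2\e)-\frac1{2\e}\Big]
+\frac{1}{4\e(1-2\e)}\Big[N_f-4N+\frac{(1-\e)N-N_f}{3-2\e}\Big]\nonumber\\
&-\frac{\lambda}{4(1-2\e)(3-2\e)}\Big[N-\frac{N_f}{1-\e}\Big].
\end{align}
The one-loop impact factor is $C_i=1+a(c_i+v/2)$. We compare it with the
expressions exact in $\e$ of ref.~\cite{FL}, as quoted in ref.~\cite{DS}. The
helicity-violating term agrees. The helicity-conserving one fixes
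\begin{align}
v&=\frac N{2\e}\Big[\psi(1+\e)-2\psi(1-\e)+2\psi(1-2\e)-\psi(1)-\frac1\e\Big]
+\Pi\nonumber\\
&=-\frac N{2\e^2}\left(1+\zeta_2\e^2+7\zeta_3\e^3+13\zeta_4\e^4\right)
+\Pi+O(\e^3),\label{v}\\
\Pi&=\frac{(11-7\e)N-2(1-\e)N_f}{4\e(1-2\e)(3-2\e)}\, .\nonumber
\end{align}

For three Reggeons we use $\Tt W^3=2NW^3+D_A$, which holds in the adjoint
representation (appendix B). It removes $F_-$ from eq.~(\ref{phi3}). In the
quark loop the kernel is symmetric under $x\leftrightarrow1-x$, and $F_+$
multiplies
\begin{equation}
{\rm tr}\left(t^{a'}\big([W,[W,[W,t^a]]]-[W^3,t^a]\big)\right)
=\left(\tfrac12W^3+D_F\right)_{a'a}.
\end{equation}

The terms with $e^re^s$ need one more integral. Let $\sigma(x)$ be $I_{21}$ with
the extra factor $(e_\perp\!\cdot\Delta)^2/\Delta^2$, where $e_\perp$ is the
perpendicular polarization. There are $1-2\e$ equivalent directions orthogonal
to $q$. The $x(1-x)$ moment of $F$ is therefore replaced by
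\begin{equation}
f_{\lambda=1}=\frac{f_2}2+\e f_\sigma,\qquad
f_{\lambda=-1}=\frac{f_2-2\e f_\sigma}{2(1-2\e)},
\end{equation}
where, from appendix A,
\begin{equation}
f_\sigma=\int_0^1dx\,x(1-x)\,\sigma
=-\tfrac13\e+\left(\zeta_2-\tfrac72\right)\e^2+O(\e^3).\label{fsig}
\end{equation}
The gluon vertex is then
\begin{equation}
\Phi_3^g=c_gW^3+\Phi^{\rm soft}+\varphi_A\,(NW^3+D_A)
+N_f\,\varphi_F\left(\tfrac12W^3+D_F\right),\label{gvert}
\end{equation}
with $\varphi_A=[(1-\e)f_\lambda-f_0]/\e$ and
$\varphi_F=(f_0-4f_\lambda)/(2\e)$. Through $O(\e^2)$,
\begin{align}
\varphi_A={}&-\tfrac29(11\zeta_2+1)\,\e
-\left(\tfrac{134}{27}\zeta_2+\tfrac{44}9\zeta_3+\tfrac{49}{27}\right)\e^2
-\lambda\left[\tfrac13\e+\left(\tfrac{59}{18}-\tfrac79\zeta_2\right)\e^2\right],
\nonumber\\
\varphi_F={}&\tfrac49(2\zeta_2+1)\,\e
+\left(\tfrac{40}{27}\zeta_2+\tfrac{16}9\zeta_3+\tfrac{110}{27}\right)\e^2
+\lambda\left[\tfrac23\e+\left(\tfrac{65}9-\tfrac{14}9\zeta_2\right)\e^2\right].
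\label{phig}
\end{align}

\subsection{The quark vertex}

For one Reggeon we find
\begin{equation}
c_q=\frac1{4N\e}\Big[\frac1\e+\frac2{1-2\e}-\frac12\Big]
+\frac N{2\e}\Big[\psi(1)-\psi(1-2\e)-\frac3{4(1-2\e)}\Big].
\end{equation}
With $v$ already fixed by the gluon, $c_q+v/2$ reproduces the quark vertex of
refs.~\cite{FL,DS} to all orders in $\e$.

For three Reggeons we write the regular part of the kernel as
$-\frac12(3+\e)-\frac12(1-\e)(1-2x)$. Eqs.~(\ref{mom}) and (\ref{phi3}) give
\begin{align}
\Phi_3^q&=c_qW^3+\Phi^{\rm soft}+\varphi_q\big[\Tt W^3+D_A\big]
-\zeta_2\e^2\big[(2N-\Tt)W^3+D_A\big]+O(\e^3),\nonumber\\
\varphi_q&=-\zeta_2\,\e-\left(\tfrac73\zeta_2+2\zeta_3\right)\e^2 .\label{qvert}
\end{align}

Supersymmetry provides a check. Replace the quarks by one adjoint Majorana
fermion, and $1-\e$ by 1 in eq.~(\ref{kernels}). Then $f_\lambda$ cancels from
the gluon vertex, and with it the helicity violation. The terms beyond
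$\Phi^{\rm soft}$ equal $-3f_0(NW^3+D_A)/(4\e)$ for both the gluon and the
gluino.

\subsection{The interaction of two Reggeons}

We fix $\kappa_0$ and $\kappa_1$ from the two-loop trajectory. This uses in
reverse the idea of the bootstrap conditions of ref.~\cite{FF}. The trajectory
is known to the order we need \cite{DMV,FGMMV}, and can be written as
\begin{align}
\alpha(t)&=\frac{aN}{2\e}(1+a\,\omega)+O(a^3),\nonumber\\
\omega&=\tfrac12(1-18\z)\,\Pi
-\tfrac N4\left(\zeta_2+\zeta_3\e+4\zeta_4\e^2\right)+O(\e^3).
\end{align}

Since the two constants do not depend on $N$ or $N_f$, we may use planar
Yang-Mills theory. There the leading color orderings are proportional to
$(-s)^{\alpha}$ and $(-u)^{\alpha}$, with a common coefficient \cite{DMV}.
Through two loops the even amplitude in the symmetric octet is thus
$i\pi(\alpha/N)\,C_g^2\,e^{\alpha L}M_0\Ts Q$.

We equate this to $M_2$ with the corrections (\ref{Gn}) and (\ref{phi2}). In
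this channel $\Tt=N$, so $F_2$ drops out and
${\cal G}_2=NL/(2\e)+v+\omega$. Therefore
\begin{align}
\kappa_1&=\frac{2w_{11}-1}{2\e}=\frac{1-18\z}{4\e}+O(\e^4),\nonumber\\
\kappa_0&=\frac{w_{11}\ell_{11}}\e+\frac{(2w_{11}-1)\,v-\omega}N
=-\frac{3(1+6\z)}{8\e^2}+O(\e^3).\label{kappa}
\end{align}
The function $\Pi$ cancels, as it must in a tree-level quantity.

\section{The 3-loop amplitudes}

\subsection{The Regge cut in QCD}

We add the two vertex corrections to ${\cal G}_3$ at $L=0$, and take out the
factor $C_iC_j=1+a(c_i+c_j+v)$. The $D_A$ terms of eq.~(\ref{soft}) have the
same coefficient for all partons. They are of the form $(b_i+b_j)Q$, and we
assign them to the impact factors. The other universal terms multiply
$\langle W^3\rangle$ by $1+aK$. From eqs.~(\ref{wl}), (\ref{Gn}), (\ref{mom}),
(\ref{v}) and (\ref{kappa}),
\begin{align}
K={}&(1-32\z)\,\Pi-\frac N{\e^2}\left(\tfrac34+\tfrac12\zeta_2\e^2
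+\tfrac72\zeta_3\e^3+\tfrac{13}2\zeta_4\e^4\right)\nonumber\\
&-(\Tt-3N)\,\frac{19+44\z}{54\e^2}\nonumber\\
&+\Tt\,\frac{19-16\z}{54\e^2}
-\frac N{\e^2}\left(\tfrac{11}{36}-\tfrac89\z+28\zeta_4\e^4\right).
\end{align}
The three lines come from the propagators, the pair interaction and
$\Phi^{\rm soft}$. Their double poles cancel.

Following ref.~\cite{FGMMV}, we also absorb the planar term $N^2Q/6$ of
$\langle W^3\rangle$ into the impact factors. The remaining terms of
eqs.~(\ref{gvert}) and (\ref{qvert}) are contracted with the help of
eq.~(\ref{Dcon}). We conclude that eq.~(\ref{fact}) holds at $L=0$ through three
loops, with process-independent impact factors and
\begin{equation}
\boxed{\ R_{ij}\big|_{L=0}=-\frac{\pi^2a^2}{8\e^2}\,(1-6\z)
\Big[(1+aK)\,\cS+a\,(\cX_{ij}+\cX_{ji})\Big]\ }\label{main}
\end{equation}
where, up to $O(\e^3)$,
\begin{align}
K&=(1-32\z)\,\Pi
-N\left(\tfrac12\zeta_2+\tfrac16\zeta_3\e+\tfrac{59}2\zeta_4\e^2\right)
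-\Tt\left(\tfrac{10}9\zeta_3\e+\tfrac53\zeta_4\e^2\right),\nonumber\\
\cX_{gj}&=N\varphi_A\,(\cS-s_{gj}Q)+\tfrac12N_f\,\varphi_F\,(\cS-s_{qj}Q),
\label{KX}\\
\cX_{qj}&=\varphi_q\big[\Tt\cS-Ns_{gj}Q\big]
-\zeta_2\e^2\big[(2N-\Tt)\cS-Ns_{gj}Q\big].\nonumber
\end{align}
This gives the three-loop term through its finite part.

The remainder has no planar limit. The $C_i$ therefore extend the two-loop
impact factors $\tilde C_i$ of ref.~\cite{FGMMV}. In planar Yang-Mills theory
$C_g/\sqrt{\cos(\pi\alpha/2)}$ is the impact factor of ref.~\cite{DMV}. If
$M^{[8]}_{ij}$ and $R^{[8]}_{ij}$ denote the coefficients of $Q$ at $L=0$, the
impact factors through three loops are
\begin{equation}
C_i^2=\left(1-R_{ii}^{[8]}\right)M_{ii}^{[8]}/M_0 .
\end{equation}

The $qq$ and $gg$ amplitudes thus determine the $qg$ amplitude. By
eq.~(\ref{sij}), $s_{qq}+s_{gg}-2s_{qg}=3(1+1/N^2)$. For gluons of a common
linear polarization we obtain
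\begin{align}
\frac{M_{qq}^{[8]}\,M_{gg}^{[8]}}{\big(M_{qg}^{[8]}\big)^2}
={}&1-\frac{3\pi^2a^2}{8\e^2}\Big(1+\frac1{N^2}\Big)(1-6\z)\,(1+a\rho)+O(a^4),
\label{ratio}\\
\rho={}&(1-32\z)\,\Pi+N_f\,\varphi_F
-N\Big[\tfrac12\zeta_2+\left(2\zeta_2+\tfrac{23}{18}\zeta_3\right)\e\nonumber\\
&\qquad+\left(\tfrac{20}3\zeta_2+4\zeta_3+\tfrac{187}6\zeta_4\right)\e^2\Big].
\nonumber
\end{align}
The term of $O(a^2)$ is the two-loop violation of factorization
\cite{DG,DFMV}, and $\rho$ is its three-loop correction.

Outside the octet only one-loop impact factors enter, so the three-loop $L^0$
terms are completely determined. For the decuplet in $gg$ scattering the square
bracket of eq.~(\ref{main}) is $\cS$ times
$1+aK+a\sum(N\varphi_A+N_f\varphi_F/2)$, with $\Tt=2N$ and a sum over the two
gluons. For the odd singlet in $qq$ scattering it is $\cS$ times
$1+a(K-4N\zeta_2\e^2)$, with $\Tt=0$.

We can compare the calculation with two known three-loop results, neither of
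which was used as input. First, the term linear in $L$ in ${\cal G}_3$
contributes to $M^{(-)}/M_0$
\begin{equation}
-\frac{\pi^2a^3L}{\e^3}
\Big[\frac{1-34\z}{36}\,\Tt+\frac{1+2\z}{24}\,N\Big]\cS .
\end{equation}
By eq.~(\ref{UtU}), this agrees with the NNLL cut, eq.~(12) of
ref.~\cite{FGMMV}, up to terms $(b_i+b_j)Q$, the form taken by the mixing with
one Reggeon. Second, the poles of eq.~(\ref{main}) agree with infrared
factorization, including the three-loop correction to the dipole formula
\cite{ADG}. This is shown in appendix C.

\subsection{The impact factor in ${\cal N}=4$ SYM}

In ${\cal N}=4$ SYM the splitting kernels add up to $2/x$, and the one-loop
amplitude gives eq.~(\ref{v}) with $\Pi=0$. Hence eq.~(\ref{main}) holds with
$\Pi=\cX=0$. The coefficient of $a^3$ in the impact factor has the form
$N^3c_{\rm pl}+Nc_{\rm np}$, and $c_{\rm pl}$ is known \cite{DDG}. Naculich
\cite{Nac} has taken the high-energy limit of the three-loop amplitude of Henn
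and Mistlberger \cite{HM}. Subtracting the cut from his result (appendix C), we
find
\begin{equation}
c_{\rm np}=-\frac1\e\left(\frac38\zeta_5+\frac{17}4\zeta_2\zeta_3\right)
-\frac38\zeta_3^2-\frac{4525}{32}\zeta_6+O(\e).\label{neq4}
\end{equation}
As at two loops, the impact factor depends on the convention for the
factorizing terms, here that of eq.~(\ref{main}). The ratio (\ref{ratio}) and
the non-octet amplitudes do not.

\section{Conclusions}

We have extended to three loops, at full color, the factorization formula from
which the quark and gluon impact factors are extracted. Its new ingredient is
the cut (\ref{main}), built from the one-loop vertices (\ref{gvert}) and
(\ref{qvert}). The terms with powers of $L$ were already known. The odd
three-loop amplitudes are therefore reduced to one new coefficient for the quark
and one for each linear polarization of the gluon.

In ${\cal N}=4$ SYM eq.~(\ref{neq4}) completes the three-loop impact factor. In
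QCD it remains to expand the amplitudes of ref.~\cite{Caola} at high energy. We
have not compared the finite part of eq.~(\ref{main}) with exact three-loop
amplitudes. The ratio (\ref{ratio}) and the decuplet and singlet amplitudes
each provide such a test, with no adjustable parameter.

\appendix
\section{Transverse integrals}

We use differential equations and harmonic polylogarithms $H_w(x)$ \cite{DE},
with $H_0=\ln x$ and $H_1=-\ln(1-x)$. For the collinear points $p=0,1,x$, let
$D_p=(k-pq)^2$ and $u=\prod_pD_p^{-n_p\e}$, with $(n_0,n_1,n_x)=(m-1,0,1)$.
Define
\begin{equation}
Y_{pp'}=\frac{(p-p')^2}{B_{m1}}\int\frac{[dk]\,u}{D_pD_{p'}}\, ,
\qquad\mbox{so that}\quad Y_{01}=I_{m1}.
\end{equation}
The identity $D_x=(1-x)D_0+xD_1-x(1-x)$ removes any product of three
denominators. Differentiation with respect to the position $y$ of the third
point then gives
\begin{equation}
\partial_yY_{pp'}=-n_y\e\left[\frac{Y_{pp'}+Y_{py}-Y_{p'y}}{y-p}
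+\frac{Y_{pp'}+Y_{p'y}-Y_{py}}{y-p'}\right].
\end{equation}
The integrals are translation invariant and homogeneous of degree $-2(m+1)\e$
in the points. Hence $Y=(Y_{01},Y_{1x},Y_{0x})^T$ obeys
\begin{equation}
\frac{dY}{dx}=\e\Big(\frac{A_0}x+\frac{A_1}{1-x}\Big)Y,
\end{equation}
with
\begin{equation}
A_0=\begin{pmatrix}-1&1&-1\\ m-1&1-m&1-m\\ 0&0&-2m-2\end{pmatrix},\qquad
A_1=\begin{pmatrix}1&1&-1\\0&4&0\\0&0&0\end{pmatrix}.
\end{equation}

As $x\to0$ the region $k\sim1$ gives $w_{m1}(1,1,0)$. The region $k\sim x$
gives the eigenvector of $A_0$ with eigenvalue $-2m-2$, normalized by the exact
value $Y_{0x}=w_{1m}x^{-2(m+1)\e}$. Thus $Y\to x^{\e A_0}Y^{(0)}$, where
\begin{equation}
Y^{(0)}_{m=1}=w_{11}\left(\tfrac43,1,1\right),\qquad
Y^{(0)}_{m=2}=\left(1-\tfrac{32}3\z,\ 1-\tfrac{32}3\z,\ w_{12}\right).
\end{equation}
The solution is $Y=\sum\e^nH_{w_1\dots w_n}A_{w_1}\cdots A_{w_n}Y^{(0)}$. Up to
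$O(\e^4)$ it gives
\begin{align}
F={}&\tfrac43\e^2\ln^2\frac x{1-x}
+\tfrac{16}3\e^3\big[-4H_{000}-3H_{100}-H_{010}-H_{001}\nonumber\\
&\qquad+2H_{011}+3H_{111}-2\zeta_3\big],\\
F_2={}&\e^2\ln^2\frac x{1-x}
+2\e^3\big[-6H_{000}-4H_{100}-H_{010}-H_{001}+H_{110}+H_{101}\nonumber\\
&\qquad+4H_{011}+6H_{111}-3\zeta_3\big].
\end{align}
The polynomial moments in eq.~(\ref{mom}) follow from
\begin{equation}
\int_0^1x^jH_{0w}=\frac{H_{0w}(1)-\int_0^1x^jH_w}{j+1},\qquad
\int_0^1x^jH_{1w}=\frac1{j+1}\sum_{l=0}^j\int_0^1x^lH_w .
\end{equation}

In the singular moments the cutoff must be removed before expanding in $\e$. An
endpoint term $b\,x^{-n\e}$ then adds $-b/n$ to $\e\int dx\,F/x$. The rest is
the integral of the expanded function, with the logarithms of the cutoff
dropped. The non-constant endpoint terms are
\begin{align}
F:&\quad \tfrac16w_{12}\,x^{-6\e}-\tfrac13x^{-2\e}\quad\mbox{and}\quad
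\tfrac13(1-x)^{-4\e}-\tfrac23(1-x)^{-2\e},\nonumber\\
F_2:&\quad \tfrac13w_{11}\,x^{-4\e}-\tfrac12x^{-2\e}.
\end{align}
The term $(1-x)^{-4\e}$ follows from $A_1$ and from
$Y_{1x}\to(1-x)^{-4\e}$, valid for $m=2$ as $x\to1$.

The squared logarithm has vanishing regularized singular moments. At the next
order we need the regularized values of $H_w(1)/\zeta_4$:
\[
\begin{array}{c|ccccccc}
w&0001&0010&0100&0011&0101&0110&0111\\ \hline
&1&-3&3&\frac14&\frac34&-\frac54&1
\end{array}
\]
\[
\begin{array}{c|ccccc}
w&1000&1001&1010&1100&1011\\ \hline
&-1&-\frac54&\frac74&-\frac14&-3
\end{array}
\]
These give $r$ and $\bar r$ in eq.~(\ref{mom}), and
\begin{equation}
r_2=\e\int_0^1\frac{dx}xF_2=\tfrac3{16}+\tfrac38\z-7\zeta_4\e^4+O(\e^5).
\label{r2}
\end{equation}

To compute $\sigma$ we take $m=2$ and define
\begin{equation}
J_{pp'}=\frac1{B_{21}}\int[dk]\,u\,\frac{(k-pq)\cdot(k-p'q)}{D_pD_{p'}}\, .
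\end{equation}
The squared component of $k$ orthogonal to $q$ is $D_0D_1-[k\cdot(k-q)]^2$. It
follows that
\begin{equation}
2(1-2\e)\,x(1-x)\,\sigma=xJ_{0x}+(1-x)J_{1x}-J_{01}.
\end{equation}
Integration by parts with the vector $(k-pq)/D_p$ gives
$J_{pp}+J_{p0}+J_{px}=0$. Together with
$Y_{pp'}=J_{pp}+J_{p'p'}-2J_{pp'}$, this determines all the $J$'s, and
\begin{equation}
(1-2\e)\,x(1-x)\,\sigma=\tfrac14(Y_{01}-Y_{1x})
+\tfrac x{16}(3Y_{1x}-Y_{01}-3Y_{0x}).
\end{equation}
Here
$Y_{1x}=1+\e(4H_1-\frac23H_0)+\e^2(4H_{00}-\frac83H_0H_1+16H_{11})+O(\e^3)$.
The right-hand side integrates to $-\frac13\e+(\zeta_2-\frac{17}6)\e^2$, which
gives eq.~(\ref{fsig}).

\section{Color algebra}

Let $A^a=[T^a,W]$. The matrix $A^aA^a$ commutes with $W$, and
$[A^a,[A^a,W]]=D_A$. The Leibniz rule gives
\[
\Tt W^2=2NW^2+2A^aA^a,\qquad \Tt W^3=3NW^3+6WA^aA^a-D_A .
\]
Eliminating $A^aA^a$,
\begin{equation}
(\Tt W^2)\,W=\tfrac13\left(\Tt W^3+D_A\right)+NW^3 .\label{colid}
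\end{equation}

The octet part of $W^3$ is $-D_A/N$ for a gluon and $-2D_F$ for a quark. For a
gluon the rest is a decuplet, with $\Tt=2N$, so that $\Tt W^3=2NW^3+D_A$. From
the definition of $s_{ij}$,
\begin{equation}
\langle D_A\rangle=-N\left(\tfrac16N^2+s_{gj}\right)Q,\qquad
\langle D_F\rangle=-\tfrac12\left(\tfrac16N^2+s_{qj}\right)Q .\label{Dcon}
\end{equation}
The values (\ref{sij}) follow from the contractions of symmetrized traces,
\[
\frac{d_i^{abcd}d_j^{abcd}}{N^2-1}
=\frac{N^4-6N^2+18}{96N^2},\quad\frac{N(N^2+6)}{48},\quad
\frac{N^2(N^2+36)}{24}
\]
for $qq$, $qg$ and $gg$.

On any color structure, $\Ts A=\frac12\{T_i^a,\{T_j^a,A\}\}$. The
anticommutator of $T^c$ with $T^{(a}T^{b)}$ differs from $2T^{(a}T^bT^{c)}$ by a
term linear in the generators, which contributes only to $(b_i+b_j)Q$. Thus
$\Ts$ acts on a two-Reggeon structure as multiplication by $W$, and
eq.~(\ref{colid}) gives
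\begin{equation}
\Ts\,(\Tt-N)\,\Ts Q\cong\tfrac13\,\Tt\,\cS .\label{UtU}
\end{equation}

\section{Absorptive parts and infrared poles}

We first keep only the term $2/x$ in the integral of eq.~(\ref{phi2}). By
eqs.~(\ref{kappa}) and (\ref{r2}), the even amplitude at $L=0$ is, through two
loops,
\begin{align}
M^{(+)}&=i\pi M_0C_iC_j\Big[\frac\alpha N+a^2\nu\,(\Tt-N)\Big]\Ts Q,\nonumber\\
\nu&=\frac1{2\e}\Big(\kappa_0+\frac{2r_2}{\e^2}\Big)
=-\frac34\zeta_3-\frac{65}8\zeta_4\,\e+O(\e^2).
\end{align}

At $L=0$ the infrared poles are generated by a scalar factor for each parton,
by a phase, and by $1+a^3{\bf\Delta}/(6\e)$ \cite{CGV}. Up to finite terms the
phase is $\exp(i\pi\alpha\Ts/N)$. The real part of the correction to the dipole
formula is \cite{ADG,CGV}
\begin{align}
{\rm Re}\,{\bf\Delta}={}&\tfrac14(\zeta_5-4\zeta_2\zeta_3)\,[\Ts,[\Tt,\Ts]]
\nonumber\\
&-\tfrac18(\zeta_5+2\zeta_2\zeta_3)\sum_{k<l}f^{abe}f^{cde}
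\{{\bf T}_k^a,{\bf T}_k^c\}\{{\bf T}_l^b,{\bf T}_l^d\}.\label{Delta}
\end{align}
We have rewritten the second line by color conservation, and omitted a scalar
proportional to $N^2\sum_k{\bf T}_k^2$.

Remove the phase and $M_0C_iC_j$ from our amplitude. Its real part at $O(a^3)$
is then
\begin{equation}
{\cal H}=\pi^2\Big[\frac{2\omega-(1-6\z)K}{8\e^2}\,\cS
+\frac\nu{2\e}\,\Ts(\Tt-N)\Ts Q\Big],\label{H}
\end{equation}
apart from a parton-independent planar multiple of $Q$. With eq.~(\ref{UtU}),
\begin{equation}
{\cal H}\cong\frac{\pi^2\zeta_3}{72\,\e}\,(\Tt-3N)\,\cS+O(\e^0).\label{pole}
\end{equation}

By eq.~(\ref{UtU}), the first line of eq.~(\ref{Delta}) acting on $Q$ gives
$-(\zeta_5-4\zeta_2\zeta_3)/12$ times $(\Tt-3N)\cS$. In the second line the
four pairs which connect $i$ to $j$ combine into anticommutators, and the
structure constants become the pair operator of eq.~(\ref{twobody}). This gives
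$(\zeta_5+2\zeta_2\zeta_3)/12$ times the same structure. Hence
${\rm Re}\,{\bf\Delta}\,Q/(6\e)\cong\zeta_2\zeta_3(\Tt-3N)\cS/(12\e)$, in
agreement with eq.~(\ref{pole}).

The regular parts of the kernels add no pole to ${\cal H}$. At lowest order in
$\e$ their three-Reggeon integrals are $4/3$ of the two-Reggeon ones, and their
color factors are $\frac32W$ times the two-Reggeon ones. The two terms of
eq.~(\ref{H}) then contribute in the combination $-2/(8\e^2)+1/(4\e^2)=0$.

For ${\cal N}=4$ SYM, ref.~\cite{Nac} expands the infrared-subtracted amplitude
in $a/2$. Its odd three-loop part is written in the basis $N^3Q$, $N(\Ts)^2Q$
and $C_{32}=[\Ts,[\Tt,\Ts]]Q$. The coefficient of $C_{32}$ is
\begin{equation}
h_{32}^{(3)}=\tfrac{10}3\pi^2\zeta_3L+\zeta_3^2+\tfrac{32}{567}\pi^6+O(\e).
\end{equation}
For four gluons the trace decomposition gives the exact relations
\begin{equation}
C_{32}=\tfrac13N\cS-6NQ,\quad \Tt\cS=2N\cS-6NQ,\quad
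\Ts(\Tt-N)\Ts Q=\tfrac23N\cS-6NQ .
\end{equation}
The sum in eq.~(\ref{Delta}), acting on $Q$, is $\frac23N\cS+24NQ$ plus a
multiple of $N^3Q$. The coefficient of $C_{32}$ is therefore $\frac34\zeta_5$
in ${\rm Re}\,{\bf\Delta}\,Q$, and $-\frac16$ in $NQ$. Adding the impact-factor
term $2Nc_{\rm np}Q$ to eq.~(\ref{H}), and subtracting the pole, we find at
$L=0$
\begin{equation}
\frac{h_{32}^{(3)}}8=-\frac{c_{\rm np}}3
-\pi^2\Big(\frac{17\zeta_3}{72\e}+\frac{185}{48}\zeta_4\Big)
-\frac{\zeta_5}{8\e}\, ,
\end{equation}
which is eq.~(\ref{neq4}). The decuplet part of eq.~(\ref{H}) is a prediction.
In the same notation it reads
$h_{22}^{(3)}+\frac13h_{32}^{(3)}=\frac{11}{108}\pi^6$ at $L=0$, where
$h_{22}^{(3)}$ multiplies $N(\Ts)^2Q$.

\end{document}
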